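\documentclass[twocolumn]{aastex62}
\usepackage{amsmath}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\ms}{\,{\rm M}_\odot}
\newcommand{\ru}{\,{\rm Gpc}^{-3}\,{\rm yr}^{-1}}
\newcommand{\Rg}{R_{\rm g}}
\newcommand{\RA}{R_{\rm AGN}}

\begin{document}

\title{Sharp bounds on the black hole merger rate in AGN disks from successive merger generations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Published estimates of the black hole merger rate in the disks of active galactic nuclei (AGNs) extrapolate from heavy or rapidly spinning binaries with a disk simulation, and their central values range from $0.5$ to $13\ru$. Here we replace the simulation by two inequalities. They hold for any seed mass function, disk history and mixture of hosts, provided that a remnant is no less likely to merge than its parents were. Both are sharp. The first bounds the rate from below in terms of how rarely heavy remnants merge again. The second bounds the number of mergers from above by the geometric mean of the number of seeds and the number of remnants that merge again. If repeated mergers in AGNs produce the binaries with primaries above $50\ms$, whose rate is $\Rg\approx0.2\ru$, then the median GWTC-5 mass spectrum requires $\RA\geq3.1\Rg$. This rises to $9.6\Rg$ for non-accreting seeds below $15\ms$. Whatever the origin of those binaries, $\RA\lesssim9\ru$ for a standard inventory of nuclear black holes, and this limit grows only as the square root of the inventory.
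\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Merging black holes may be paired in stellar binaries \citep{Belczynski02}, in star clusters \citep{PZ00}, or in the gas disks of active galactic nuclei (AGNs; \citealt{McKernan12,Bartos17,Stone17}). AGN disks lie deep in the potential of a supermassive black hole, so they can keep their merger remnants and pair them again \citep{Yang19}.

The fifth LIGO--Virgo--KAGRA catalog, GWTC-5, shows signs of such repeated mergers. Rapidly spinning black holes appear at primary masses of $10$--$20\ms$ and above about $45\ms$, where pair instability is expected to leave a gap \citep{LVK26}. Their mass function follows that of the remnants of slowly spinning binaries \citep{Li26}. The hosts are unknown, and spatial correlations with AGN catalogs have not settled the question \citep{Veronesi25,Pouw26}.

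\citet[hereafter G21]{G21} attributed the heaviest events to AGNs, scaled one simulated disk population to match them, and obtained $\RA=2.7\pm1.8\ru$. They found that AGNs add little below the gap, and they listed the choice of disk model as a caveat. Mixture fits later gave medians of $6$--$13\ru$ \citep{G23}. \citet{Li25} obtained $0.50^{+0.75}_{-0.32}\ru$ by dividing a measured rate of aligned repeated mergers by a simulated fraction of one half. Forward models give $0.5$--$37\ru$, depending mainly on the viscosity \citep{Vaccaro26}. Coagulation models avoid the disk physics but specify a pairing kernel \citep{Doctor20,Blum26,OShaughnessy26}. To our knowledge, the only relations available without such choices are conservation laws: mergers cannot outnumber seeds, and remnants cannot be consumed faster than they are made.

We derived stronger relations from a single property, that merging does not spoil a black hole's prospects of merging. They bound $\RA$ from both sides for all disks with this property. The idea of counting unseen individuals from those caught once and twice comes from capture--recapture statistics \citep{Chao87}. Our lemma is a form of the martingale maximal inequality of \citet{Ville39}, written with the tangent-line construction of \citet{AY79}. What is new is the two inequalities for merger trees, their sharpness, and their use for the AGN rate.

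%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generation Comparison}\label{sec:method}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We follow all black holes available to AGN disks in a comoving volume, up to the present. In this section a merger always means a merger in a disk. A black hole is a \emph{remnant} if such a merger made it, and a \emph{seed} otherwise. All counts and sums are expectation values and are assumed finite.

Each black hole carries a record that grows with time (a filtration). The record shows its mass and its merger, if any, and a remnant's record begins with those of its two parents. It may contain as much about the orbit and the host as is convenient. The black hole's \emph{chance} $p(t)$ is the probability, given the record at time $t$, that it merges by the present. This is a martingale, which we take to be right-continuous. We write $u$ for the chance at birth and $V$ for the infimum of $p(t)$ before the merger.

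Label the parents in a merger by 1 and 2 and the remnant by f. For a fixed $0<\rho\leq1$, we call the merger \emph{regular} if
\begin{equation}\label{eq:regular}
u_{\rm f}\geq\rho V_i\qquad(i=1,2).
\end{equation}
For $\rho=1$, this says that the remnant starts with at least the lowest chance that each parent ever had. Smaller values of $\rho$ allow for losses.

\begin{lemma}\label{lem}
Let $G$ be concave and continuously differentiable on $[0,1]$, with $G(0)=0$, and put
\begin{equation}
L(v)=G(v)+(1-v)G'(v).
\end{equation}
Then $L$ is non-increasing, so $L\geq G(1)$. For any black hole, given its record at birth,
\begin{equation}\label{eq:lemma}
E\left[L(V)\,{\bf 1}_{\rm merges}\right]\leq G(u).
\end{equation}
\end{lemma}

\noindent\emph{Proof.} For $v<v'$, concavity gives $G(v')\leq G(v)+(v'-v)G'(v)$ and $(1-v')G'(v')\leq(1-v')G'(v)$. Their sum is $L(v')\leq L(v)$.

If $u=1$, then $V=1$ and Eq.~(\ref{eq:lemma}) is an equality. Let $u<1$ and $0<v<1$, and let $A$ be the event that $p$ ever falls below $v$. At the first such time $p\leq v$. Optional stopping then gives $P(A,\,{\rm merges})\leq vP(A)$ and $P(A,\,{\rm never\ merges})\geq(1-v)P(A)$. The second probability is at most $1-u$. Hence
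\begin{equation}
P({\rm merges},\,V<v)\leq\min\left\{u,\ \frac{(1-u)v}{1-v}\right\}.
\end{equation}
The right side is the distribution function of the density $(1-u)/(1-v)^2$ on $[0,u]$. Both sides describe measures of total mass $u$. Since $L$ is non-increasing,
\begin{equation}
E\left[L(V)\,{\bf 1}_{\rm merges}\right]\leq(1-u)\int_0^u\frac{L(v)\,dv}{(1-v)^2}.
\end{equation}
The integrand is the derivative of $G(v)/(1-v)$, so the right side equals $G(u)$. \hfill$\Box$

\medskip
Our first inequality says that if the remnants of some class of mergers seldom merge again, many black holes must be left over. Define the increasing function
\begin{equation}
\phi(y)=1-\frac{1-e^{-y}}{y},\qquad y>0.
\end{equation}

\begin{theorem}\label{th:floor}
Give each black hole a weight $w\geq0$, known at its birth. Give each merger a weight $\omega$, known at the birth of its remnant, with
\begin{equation}\label{eq:weights}
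0\leq\omega\leq\min\{w_1+w_2,\ w_{\rm f}\},
\end{equation}
and with $\omega=0$ unless Eq.~(\ref{eq:regular}) holds for each parent of positive weight. Let $W$ be the sum of $\omega$ over all mergers, $W^+$ its sum over mergers whose remnant merges again, and $D$ the sum of $w$ over black holes that never merge. Then
\begin{equation}\label{eq:floor}
W^+\leq\rho\,\phi(y)\,W\quad\Longrightarrow\quad D\geq W/y.
\end{equation}
\end{theorem}

\noindent\emph{Proof.} Put $a=1-e^{-y}$, write $(z)_+=\max\{z,0\}$, and take
\begin{equation}
G(v)=\int_0^v\frac{(a-v')_+}{1-v'}\,dv'.
\end{equation}
This function is concave and non-decreasing, and $L(v)-G(v)=(a-v)_+$. Its maximum is
\begin{equation}\label{eq:G1}
G_1=a+(1-a)\ln(1-a)=y\,[a-\phi(y)]>0.
\end{equation}
A black hole merges with probability $u$, so Eq.~(\ref{eq:lemma}) can be written as
\begin{equation}
E\left[(L(V)-G_1){\bf 1}_{\rm merges}\right]+G_1-G(u)\leq G_1(1-u).
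\end{equation}
Multiply by $w$ and sum over all black holes. The right side becomes $G_1D$. On the left, drop the non-negative terms $w[G_1-G(u)]$ of the seeds and group the rest by merger:
\begin{multline}\label{eq:sum1}
\sum_{\rm mergers}\Big\{\sum_{i=1,2}w_i\,[L(V_i)-G_1]\\
+w_{\rm f}\,[G_1-G(u_{\rm f})]\Big\}\leq G_1D.
\end{multline}
Every square bracket is non-negative. For a merger with $\omega>0$, set $v=\min\{1,u_{\rm f}/\rho\}$. Then $u_{\rm f}\leq v$, and $V_i\leq v$ whenever $w_i>0$. By the monotonicity of $L$ and $G$ and by Eq.~(\ref{eq:weights}), this merger contributes at least
\begin{equation}
\omega\,[L(v)-G(v)]\geq\omega\,(a-u_{\rm f}/\rho).
\end{equation}
Because $\omega$ is known at the remnant's birth, $\sum\omega u_{\rm f}=W^+$. Therefore
\begin{equation}
G_1D\geq aW-W^+/\rho\geq[a-\phi(y)]\,W.
\end{equation}
Equation~(\ref{eq:G1}) now gives $D\geq W/y$. \hfill$\Box$

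\medskip
Our second inequality says that disks cannot merge a large share of their seeds without also merging many remnants.

\begin{theorem}\label{th:ceiling}
Let $N_{\rm s}$ be the number of seeds, $N$ the number of regular mergers, and $C$ the number of remnants that merge again. Then
\begin{equation}\label{eq:ceiling}
\rho N^2\leq N_{\rm s}\,C.
\end{equation}
\end{theorem}

\noindent\emph{Proof.} Fix $0<\lambda<1$, put $c=1-\lambda$ and $z=\sqrt{1-v}$, and take
\begin{equation}
G(v)=\lambda^2-(z-c)_+^2 .
\end{equation}
Then $G(0)=0$, $G(1)=\lambda^2$ and $G'=(1-c/z)_+$, so $G$ is concave and non-decreasing. Also $L=G+z(z-c)_+$, which gives
\begin{equation}\label{eq:2L}
2L(v)-G(v)=\lambda^2+(z^2-c^2)_+\geq2\lambda-v.
\end{equation}
Sum Eq.~(\ref{eq:lemma}) over all black holes, use $G\leq\lambda^2$ for the seeds, and move the remnants' terms to the left:
\begin{equation}
\sum_{\rm mergers}\left[L(V_1)+L(V_2)-G(u_{\rm f})\right]\leq\lambda^2N_{\rm s}.
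\end{equation}
Every term is positive, since $L\geq\lambda^2\geq G$. For a regular merger, again set $v=\min\{1,u_{\rm f}/\rho\}$. Its term is at least $2L(v)-G(v)\geq2\lambda-u_{\rm f}/\rho$. Hence $2\lambda N-C/\rho\leq\lambda^2N_{\rm s}$. By continuity this holds for all $\lambda\in[0,1]$. Each merger removes one black hole, so $N\leq N_{\rm s}$, and we may choose $\lambda=N/N_{\rm s}$. \hfill$\Box$

\medskip
Neither theorem requires every merger to be regular. The exceptions are left out of $W$ and $N$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Model 1: repeated mergers in AGN disks}\label{sec:agn}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Equation~(\ref{eq:regular}) holds for a broad class of kinetic disk models. Suppose that, in a given host, a black hole of mass $m$ merges at a rate $h(m,t)$. It may accrete by any deterministic law that preserves the ordering of masses, and it may be lost at any rate that does not depend on its mass. With the host's history included in the record, the chance is
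\begin{equation}\label{eq:chance}
p(m,t)=\left\langle1-\exp\left[-\int_t^{t_{\rm e}}h\big(m(t'),t'\big)\,dt'\right]\right\rangle .
\end{equation}
Here $t_{\rm e}$ is the time of loss or the present, whichever comes first, and the average is over $t_{\rm e}$.

If $h$ is non-decreasing in $m$, so is $p$. A remnant is heavier than either parent, so $u_{\rm f}\geq p(m_i,t)\geq V_i$, and every merger is regular with $\rho=1$. The seed masses, the supply of seeds, the disk lifetime and the function $h$ may all differ from host to host.

This class contains every Smoluchowski model whose kernel does not decrease with either mass. It includes Hill-sphere encounters, which scale as $(m_1+m_2)^{2/3}$, and the gas-capture rate of G21, which at fixed radius scales as $(m_1+m_2)^2$. The same argument applies to a remnant that waits in a migration trap for partners arriving as a Poisson process \citep{Yang19}.

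Losses lower $\rho$ in a simple way. Suppose a remnant survives its recoil with probability at least $\rho_1$, the outcome entering its record only after birth. Suppose it then merges at no less than $\rho_2\leq1$ times the rate its parent would have had. Since $1-e^{-\rho_2x}\geq\rho_2(1-e^{-x})$, Eq.~(\ref{eq:chance}) gives $\rho=\rho_1\rho_2$. We expect $\rho_1\approx1$ in AGNs, and a much smaller value in globular clusters.

Both theorems are sharp at $\rho=1$. For Theorem~\ref{th:floor}, start with $n$ remnants, and let each absorb seeds at the times of a Poisson process with total mean $y$. Take $w=1$ for remnants, $w=0$ for seeds, and $\omega=1$ for these absorptions. Then $D=n$ and $W=ny$. In each chain every merger but the last is followed by another, so $W^+=n(y-1+e^{-y})=\phi(y)W$. Both relations in Eq.~(\ref{eq:floor}) are equalities.

For Theorem~\ref{th:ceiling}, take Smoluchowski coagulation with a constant kernel and all seeds present at the start. When $n(t)$ black holes remain, each merges at the rate $2|\dot n|/n$. At the end $n=N_{\rm s}-N$, so a seed survives with probability $(1-N/N_{\rm s})^2$. The number of seeds consumed is therefore $2N-N^2/N_{\rm s}$. It also equals $2N-C$, so $N^2=N_{\rm s}C$.

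The second example also shows that repeated mergers alone set no upper limit on $\RA$. Letting $N_{\rm s}\to\infty$ at fixed $N$ adds any number of light mergers with almost no repeated ones. An upper limit of this kind must therefore assume something about the supply of seeds.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Model 2: the GWTC-5 distribution}\label{sec:data}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For the observed population we used the default fit of \citet{LVK26}. Above a break near $37.5\ms$, the primary masses follow $dR/dm_1\propto m_1^{-\alpha}$ with $\alpha=5.4^{+1.4}_{-1.6}$. The mass ratios $q=m_2/m_1$ follow $q^\beta$ with $\beta=1.0^{+0.8}_{-0.7}$. Like G21, we placed the edge of the gap at $m_{\rm g}=50\ms$. We ignored the cutoffs at very high mass and very small $q$, so that
\begin{equation}
R(m_1>m)=\Rg\,(m/m_{\rm g})^{-s},\qquad s=\alpha-1,
\end{equation}
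for $m\geq m_{\rm g}$. Mergers with both components in the gap then occur at the rate $R_2=\Rg\langle q^s\rangle$, where $\langle q^s\rangle=(\beta+1)/(\beta+s+1)$.

We took the remnant mass to be $m_{\rm f}=0.95(m_1+m_2)$, as did \citet{Li26}. Let $S$ be the class of mergers with $m_1>m_{\rm g}$ and $m_1+m_2>90\ms$. Any threshold gives a valid bound. The rate of this class is
\begin{equation}
R_S=\Rg\left\langle\min\left\{1,\left(\frac{1+q}{1.8}\right)^{s}\right\}\right\rangle .
\end{equation}
For $\beta=1$ and $\beta=0$, respectively,
\begin{align}
\frac{R_S}{\Rg}&=0.36+\frac{6.48}{s+2}-\frac{3.6}{s+1}+\frac{2\times1.8^{-s}}{(s+1)(s+2)},\\
\frac{R_S}{\Rg}&=0.2+\frac{1.8-1.8^{-s}}{s+1}.
\end{align}

Remnants of $S$ are heavier than $m_*=85.5\ms$. All channels together consume such black holes at the rate
\begin{equation}
\begin{split}
R^+&=R(m_1>m_*)+R(m_2>m_*)\\
&=\Rg\,(m_*/m_{\rm g})^{-s}\left(1+\langle q^s\rangle\right).
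\end{split}
\end{equation}
The mean mass of these components is $\bar m=m_*s/(s-1)$. At each $q$, the remnants of $S$ follow the same power law above a threshold of at least $m_*$. Their mean mass is therefore at least $\bar m$. For the median parameters,
\begin{equation}\label{eq:inputs}
R_S=0.7102\,\Rg,\quad R^+=0.1239\,\Rg,
\end{equation}
with $R_2=0.3125\,\Rg$ and $\bar m=110.6\ms$.

Our lower bounds are multiples of $\Rg$. For scale we used $\Rg=0.2\ru$, within the range of about $0.1$--$0.4\ru$ reported for primaries of $50$--$100\ms$ in GWTC-3 \citep{LVK23}. For the rate of mergers that contain a remnant we used $R_{\rm h}\leq3.11\ru$, the upper end of the GWTC-5 interval for rapidly spinning binaries \citep{LVK26}.

These rates refer to redshift $0.2$, whereas the theorems concern cumulative counts. We assumed that the composition of the merging population does not change with redshift, as in the default fit, and that the same holds for its AGN part. Each count per unit volume is then the rate times a common time $T$. A constant rate lasting 10 Gyr has $T=10$ Gyr, and a rate that rises with redshift has a larger $T$. The lower bounds on $\RA$ do not depend on $T$.

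%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Results}\label{sec:results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We took all AGN mergers to be regular, with $\rho=1$ unless stated otherwise. For the lower bounds we adopted the hierarchical scenario of G21: the mergers with $m_1>m_{\rm g}$ occur in AGNs, and their components above $m_{\rm g}$ are remnants of earlier disk mergers.

\emph{Lower bound on the rate.} In Theorem~\ref{th:floor}, take $w=1$ for remnants and $\omega=1$ on $S$, with all other weights zero. In terms of rates, $W=R_S$. Black holes do not lose mass between mergers, so $W^+\leq R^+$. Every merger makes one remnant, and that remnant either merges again or is counted in $D$. Remnants merge again at a rate of at least $\Rg+R_2$. Hence
\begin{equation}\label{eq:main}
\RA\geq\Rg+R_2+\frac{R_S}{y}\quad{\rm if}\quad\phi(y)\geq\frac{R^+}{\rho R_S}.
\end{equation}
Equation~(\ref{eq:inputs}) gives $R^+/R_S=0.1744$, and $\phi(0.397)=0.1746$. Thus $R_S/y=1.789\,\Rg$, and
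\begin{equation}\label{eq:31}
\RA\geq3.1\,\Rg\approx0.6\ru .
\end{equation}
Conservation alone gives only $D\geq R_S-R^+$. That difference is $0.59\,\Rg$ at our threshold, and it peaks at $0.65\,\Rg$ for a threshold near $80\ms$. The theorem raises the required number of leftover remnants by a factor of 2.8, and the total from $2.0\,\Rg$ to $3.1\,\Rg$.

Table~\ref{tab} shows the dependence on the inputs. We included a flat mass-ratio distribution because the heavy binaries appear to pair less equally than the rest \citep{LVK26}. \citet{Flanagan26} find $-1\lesssim\beta\lesssim1$ above $50\ms$, and a negative $\beta$ would weaken the bound further.

If AGNs supply only a fraction $f$ of the gap mergers, with the observed mass distribution, the bound scales with $f$. If we know only that they supply a fraction $f$ of $S$, the same proof gives $\RA\geq fR_S(1+1/y)$ whenever $\phi(y)\geq R^+/(\rho fR_S)$.

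\emph{Mergers below the gap.} For this result and the next two we also assumed that accretion does not change the masses. Repeat the argument with $w=1$ only for remnants above $m_{\rm g}$. Equation~(\ref{eq:main}) then bounds the rate of AGN mergers whose remnant lies in the gap. Only $\Rg$ of these have a primary in the gap. AGNs must therefore also merge binaries with $25\ms<m_1\leq50\ms$ and $m_{\rm f}>m_{\rm g}$ at a rate of at least $2.1\,\Rg$, or $1.2\,\Rg$ for $\beta=0$.

If $R_{\rm in}$ is the rate of such binaries from all channels, the AGN share is at least $2.1\,\Rg/R_{\rm in}$. \citet{Li26} measure a closely related ratio, $0.32^{+0.25}_{-0.16}$, between rapidly spinning primaries and first-generation remnants of $40$--$80\ms$. Using it for $\Rg/R_{\rm in}$ puts the minimum share near $70\%$ for $\beta=1$ and $40\%$ for $\beta=0$, and at half these values at the low end of their interval. These percentages are only indicative, because their mass window and population model differ from ours.

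\emph{Light seeds.} Metal-rich nuclei may provide only seeds below some mass $m_{\rm s}<m_*/2$. A black hole of mass $m$ then has at least $w=(m/m_{\rm s}-1)_+$ mergers in its ancestry. Each merger is in the ancestry of exactly one black hole that never merges, so $D\leq\RA$. The choice $\omega=m_{\rm f}/m_{\rm s}-2$ on $S$ satisfies Eq.~(\ref{eq:weights}). With $k=\bar m/m_{\rm s}-2$, the mean masses of Section~\ref{sec:data} give $W\geq kR_S$ and $W^+\leq kR^+$. The same $y$ therefore applies, and
\begin{equation}
\RA\geq\left(\frac{\bar m}{m_{\rm s}}-2\right)\frac{R_S}{y}.
\end{equation}
For $m_{\rm s}=15\ms$, the value of \citet{Tagawa21}, this is $9.6\,\Rg\approx1.9\ru$.

\emph{Mass of the seed reservoir.} Now take $w=m$ for all black holes and $\omega=m_{\rm f}$ on $S$. Then $W\geq\bar mR_S$ and $W^+\leq\bar mR^+$. The black holes that never merge weigh no more than all the seeds together. The comoving mass density of seeds, $M_{\rm s}$, therefore obeys
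\begin{equation}
M_{\rm s}\geq\bar m\,R_ST/y\geq197\ms\times\Rg T .
\end{equation}
This is $390\ms\,{\rm Mpc}^{-3}$ for our reference $\Rg$ and $T=10$ Gyr.

For comparison, the fiducial inventory of \citet{McKernan18} has $0.006$ nuclei per Mpc$^3$ with $2\times10^4$ black holes each. Without replenishment, this is $n_{\rm s}=120\,{\rm Mpc}^{-3}$ seeds. A Salpeter mass function on $5$--$50\ms$ has a mean of $11.2\ms$, which gives $1340\ms\,{\rm Mpc}^{-3}$. That reservoir would be too small if, for example, $\Rg=0.4\ru$ and $T=20$ Gyr.

\emph{Upper bound on the rate.} This result allows accretion and does not assume that AGNs produce the gap events. Let $b\in[0,1]$ be the fraction of repeated AGN mergers in which both components are remnants. Then $C\leq(1+b)R_{\rm h}T$ per unit volume, and Theorem~\ref{th:ceiling} gives
\begin{equation}\label{eq:upper}
\RA\leq\left[\frac{(1+b)\,R_{\rm h}\,n_{\rm s}}{\rho\,T}\right]^{1/2}.
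\end{equation}
For the inventory above and $T=10$ Gyr, conservation alone allows $n_{\rm s}/T=12\ru$. Equation~(\ref{eq:upper}) allows $6.1\ru$ for $b=0$ and $8.6\ru$ for $b=1$. With ten times as many seeds, the conservation limit becomes $120\ru$, while ours becomes $19$--$27\ru$. The higher limit $R_{\rm h}\leq4.3\ru$ of \citet{Li26} would raise our values by $18\%$.

Conversely, rates of $12$--$37\ru$, as found for low-viscosity disks by \citet{Vaccaro26}, require $n_{\rm s}/T\geq23$--$220\ru$ if the mergers are regular and respect $R_{\rm h}\leq3.11\ru$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We proved two inequalities between successive generations of black hole mergers, and used them in place of a disk simulation to constrain the AGN merger rate. For disks in which merging does not lower the chance of merging, we found the following.
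\begin{itemize}
\item If repeated mergers in AGNs produce the events in the pair-instability gap, the median GWTC-5 spectrum requires $\RA\geq3.1\,\Rg$. The factor runs from 2.1 to 4.9 over the allowed slopes. At the median slope it is 9.6 for non-accreting seeds below $15\ms$.
\item In that scenario, and without accretion, AGNs produce at least 2.1 mergers with $25$--$50\ms$ primaries for each gap merger. They also need about $200\ms$ of seeds for each gap merger.
\item The number of mergers is at most $(N_{\rm s}C)^{1/2}$. For a standard nuclear inventory this gives $\RA\lesssim9\ru$, so the estimate of G21 lies between our two bounds.
\item Explicit disk models attain both inequalities. Tighter bounds therefore need more assumptions or more data than the counts used here.
\end{itemize}

These results have several limitations. First, the gain over earlier work is in generality. Our interval is wider than the error bars of estimates that fix a disk model, and it does not show that any particular event came from an AGN. Second, we proved regularity for the kinetic models of Section~\ref{sec:agn} and did not test it in radially resolved simulations. Rapid migration into the central black hole, long inspirals, or a strong preference for equal masses could lower $\rho$. At $\rho=0.5$, little of the improvement over conservation remains in Eq.~(\ref{eq:31}). Mergers of binaries that predate the disk need not be regular, and would add to Eq.~(\ref{eq:upper}). Third, Eq.~(\ref{eq:31}) does not apply if accretion alone carries seeds into the gap. Equation~(\ref{eq:upper}) assumes that remnants are recognizable by their spin, and the seed inventory is uncertain by at least an order of magnitude. Fourth, our numbers are closed-form evaluations at published summary values and carry no joint credible level. They also extend the observed composition of the population to earlier times.

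If repeated mergers in such disks do fill the gap, with little accretion, two predictions follow.
\begin{itemize}
\item After correction for selection effects, AGN hosts should be at least twice as common among mergers with $25$--$50\ms$ primaries as among gap mergers, counted by number of events. Searches for AGN hosts should therefore include the lighter binaries.
\item Galactic nuclei should have produced at least $1.7\,\Rg T$ black holes above $50\ms$ per unit volume that never merged again in a disk. For our reference values this is several hundred per nucleus.
\end{itemize}

\begin{table*}
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
Case & $R_2/\Rg$ & $R_S/\Rg$ & $R^+/\Rg$ & $R^+/(\rho R_S)$ & $y$ & Minimum $\RA/\Rg$\\
\hline
Median & 0.3125 & 0.7102 & 0.1239 & 0.1744 & 0.397 & 3.10\\
$\alpha=3.8$ & 0.4167 & 0.7838 & 0.3154 & 0.4024 & 1.140 & 2.10\\
$\alpha=6.8$ & 0.2564 & 0.6626 & 0.0559 & 0.0844 & 0.180 & 4.93\\
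$\beta=0$ & 0.1852 & 0.5194 & 0.1118 & 0.2153 & 0.507 & 2.20\\
$m_{\rm f}=0.92(m_1+m_2)$ & 0.3125 & 0.7102 & 0.1426 & 0.2008 & 0.467 & 2.83\\
$\rho=0.8$ & 0.3125 & 0.7102 & 0.1239 & 0.2180 & 0.514 & 2.69\\
$\rho=0.5$ & 0.3125 & 0.7102 & 0.1239 & 0.3488 & 0.930 & 2.07\\
\hline
\end{tabular}
\end{center}
\caption{{\bf Lower bounds on the AGN merger rate from Eq.~(\ref{eq:main}).} The first row has $\alpha=5.4$, $\beta=1$, $\rho=1$ and $m_{\rm f}=0.95(m_1+m_2)$. Each later row changes one input. In the fifth row $m_*=82.8\ms$. The values of $y$ are rounded up and the bounds are rounded down.}
\label{tab}
\end{table*}

\end{document}
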